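\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{The Erd\H{o}s--Kleitman Problem for Large Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest size of a family of subsets of an $n$-element set with no $s$ pairwise disjoint members. Kleitman (1968) determined $e(n,s)$ for $n\equiv0,-1\pmod s$, and Kupavskii and Sokolov recently determined it for $n\le3s$. We determine $e(ms+c,s)$, together with all extremal families, for every fixed $m\ge2$, all sufficiently large $s$ and every remainder $0\le c<s$. Each extremal family is one of $m+2$ explicit weighted families, which confirms a conjecture of Frankl and Kupavskii in this range. The proof adapts the stability method used by Han, Lu, Wang and Yuan for partite hypergraphs. Its probabilistic input is the sharp tail inequality of Chi, Sun and Wang.
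\end{abstract}

\section{Introduction}

Let $\cF$ be a family of subsets of $[n]=\{1,\ldots,n\}$, whose elements we call \emph{vertices}. A \emph{matching} in $\cF$ is a subfamily with pairwise disjoint members, and $\nu(\cF)$ is the largest size of a matching. We write $\cF_k$ for the family of $k$-element members of $\cF$, and call $\cF$ a \emph{$k$-graph} if $\cF=\cF_k$. An \emph{up-set} is a family closed under taking supersets.

One of the oldest questions of extremal set theory asks how large $\cF$ can be if $\nu(\cF)<s$. For $k$-graphs there are two natural candidates: the \emph{cover}, formed by the $k$-sets that meet a given $(s-1)$-set, and the \emph{clique}, formed by the $k$-subsets of a given $(ks-1)$-set. Erd\H{o}s~\cite{Erdos} conjectured that one of them is optimal whenever $n\ge ks$. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AlonEtAl} related the fractional version of this conjecture to tail bounds for sums of independent nonnegative random variables.

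The proofs of Feige's conjecture by Fu et al.~\cite{FuEtAl} and by Nie and Wei~\cite{NieWei} have turned this relation into a source of exact results. Cao, Liu and Zhang~\cite{CLZ} identified the equality case of the tail bound and applied it to the conjecture of Erd\H{o}s. Han, Lu, Wang and Yuan~\cite{HLWY} used the same rigidity, on vertex links, to find the vertex-degree threshold for perfect matchings in $k$-partite $k$-graphs. Chi, Sun and Wang~\cite{CSW} then proved a tail inequality conjectured by {\L}uczak, Mieczkowska and \v{S}ileikis~\cite{LMS}, and deduced the conjecture of Erd\H{o}s for fixed $k$ and all sufficiently large $s$.

\subsection{Matchings in non-uniform families}

Define
\[
 e(n,s):=\max\{|\cF|:\cF\subseteq2^{[n]},\ \nu(\cF)<s\},
\]
and call a family \emph{extremal} if it attains the maximum. The following question of Erd\H{o}s was first studied by Kleitman~\cite{Kleitman} and is known as the Erd\H{o}s--Kleitman problem.

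\begin{problem}\label{prob:EK}
Determine $e(n,s)$.
\end{problem}

The answer depends heavily on the remainder of $n$ modulo $s$. Throughout the paper we write
\[
 n=ms+c=(m+1)s-\ell,\qquad 0\le c<s,\qquad \ell=s-c.
\]
Kleitman~\cite{Kleitman} solved the cases $c=0$ and $\ell=1$. The case $\ell=2$ is due to Quinn~\cite{Quinn} for $s=3$ and to Frankl and Kupavskii~\cite{FK17,FK19} in general. Frankl and Kupavskii~\cite{FK17} also treated the range $s\ge\ell m+3\ell+3$. They conjectured that $e(n,s)$ is always attained by a \emph{weighted family}, that is, a family $\{A:\sum_{v\in A}g(v)\ge1\}$ where $g\ge0$ has total weight less than $s$.

Kupavskii and Sokolov solved Problem~\ref{prob:EK} for $n\le3s$ in~\cite{KS1}, and for fixed $m,c$ and large $s$ in~\cite{KS2}. The work closest to ours is that of Chi and Wang~\cite{CW1,CW2,CW3}, who fix $m$ and take $s$ large. For a suitable constant $C=C(m)$, their results cover $\ell\le\lceil s/2\rceil$ and somewhat beyond, as well as the ranges
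\[
 Cs^{1-1/(t-1)}\le c\le s^{1-1/t}/C\quad(2\le t\le m)
 \qquad\text{and}\qquad Cs^{1-1/m}\le c\le s/C.
\]
Each of these ranges has a single optimal construction. For general $m$ they leave out the windows $c=\Theta(s^{1-1/t})$ and a positive proportion of all remainders, which are the places where different constructions compete.

In this paper we solve Problem~\ref{prob:EK} for every remainder, provided that $s$ is large in terms of $m$.

\subsection{Extremal constructions and main result}

For $L,B\subseteq[n]$ and $1\le t\le m+1$, let
\[
 \cP(L):=\{A:|A|+|A\cap L|\ge m+1\},\qquad
 \cQ_t(B):=\{A:|A\cap B|\le t(|A|-m)\}.
\]
We write $\cP$ for $\cP(L)$ with $|L|=\ell-1$, and $\cQ_t$ for $\cQ_t(B)$ with $|B|=tc+1$. All of them are weighted families, and hence have matching number less than $s$. For $\cP$, take weight $2/(m+1)$ on $L$ and $1/(m+1)$ elsewhere. For $\cQ_t$, take weight $(t-1)/(tm)$ on $B$ and $1/m$ elsewhere. The constructions are not new. The family $\cP$ comes from~\cite{FK17}, and the families $\cQ_t$ were put in a common form in~\cite{CW3}, after special cases had appeared in~\cite{FK17,KS1,KS2}.

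If $|B|=b$, then the number of sets outside $\cQ_t(B)$ is
\begin{equation}\label{eq:q}
 q_t(n,b):=\sum_{ti+(t-1)j<tm}\binom{n-b}{i}\binom bj .
\end{equation}
In this sum $i\le m-1$, and $i+j<2m$ if $t\ge2$. Note that $\cQ_{m+1}(B)$ consists of all sets of size at least $m+1$ and all $m$-sets disjoint from $B$. Thus the $m$-sets of $\cP$ form a cover, while those of $\cQ_{m+1}$ form a clique on $m\ell-1$ vertices.

\begin{theorem}\label{thm:main}
For every integer $m\ge2$ there is $s_0=s_0(m)$ such that, for all $s\ge s_0$, all $0\le c<s$ and $n=ms+c$,
\[
 e(n,s)=\max\{|\cP|,|\cQ_1|,\ldots,|\cQ_{m+1}|\}.
\]
Moreover, every extremal family is isomorphic to one of $\cP,\cQ_1,\ldots,\cQ_{m+1}$.
\end{theorem}

In particular, the conjecture of Frankl and Kupavskii holds for $s\ge s_0(m)$. Our proof gives no explicit value of $s_0$, and Problem~\ref{prob:EK} remains open in general when $s$ is small compared with $m$.

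The proof follows the scheme of~\cite{CLZ,HLWY}. Linear programming duality converts a bound on the matching number into vertex weights. A sharp tail inequality, its equality case and compactness then show that these weights are essentially two-valued. For $c=\Omega(s)$ we apply this to the layer $\cF_m$. For $c=o(s)$ that layer is almost complete, and several higher layers may contribute to the leading term. We then isolate a set of $O(c+1)$ deficient vertices and apply the tail inequality simultaneously to several link hypergraphs on this set, of different uniformities. In both cases an exact local argument finishes the proof.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:fractional} contains the stability lemma for uniform hypergraphs and two further tools. Section~\ref{sec:large} treats $c=\Omega(s)$, and Section~\ref{sec:small} treats $c=o(s)$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:completion}.

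\section{Fractional matchings and stability}\label{sec:fractional}

It is convenient to argue with sequences of families whose number of vertices tends to infinity. Asymptotic notation refers to such a sequence, and assertions are meant for all sufficiently late terms.

For $k\ge2$ let
\[
 M_k(x):=\max\{1-(1-x)^k,\,(kx)^k\}\qquad(0\le x\le1/k),
\]
and let $M_k(x):=1$ for $x>1/k$. If $0<y\le1/k$, then $(1+y)^k>1+ky\ge1+(ky)^k$. Substituting $x=y/(1+y)$ gives
\begin{equation}\label{eq:branch}
 1-(1-x)^k>(kx)^k\qquad\text{for }0<x\le1/(k+1).
\end{equation}

The next lemma is the form in which we use the probabilistic theory. Its proof is the duality and compactness argument of~\cite{CLZ,HLWY} with the input of~\cite{CSW}, and we claim no novelty for it.

\begin{lemma}[Stability]\label{lem:stability}
Fix $k\ge2$ and $x\ge0$. Let $H$ be a sequence of $k$-graphs on $n$ vertices with $\nu(H)\le(x+o(1))n$. Then $|H|\le(M_k(x)+o(1))\binom nk$. If $x<1/k$ and $|H|=(M_k(x)+o(1))\binom nk$, then one of the following holds along a subsequence.
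\begin{enumerate}[label=(\alph*),font=\normalfont]
\item For some set $S$ of size $(x+o(1))n$, the $k$-graph $H$ differs in $o(n^k)$ sets from the family of $k$-sets meeting $S$.
\item We have $M_k(x)=(kx)^k>0$ and, for some set $S$ of size $(kx+o(1))n$, the $k$-graph $H$ differs in $o(n^k)$ sets from $\binom Sk$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:stability}}

We need two known theorems. Write $\delta_a$ for the point mass at $a$.

\begin{theorem}[Chi, Sun and Wang~\cite{CSW}]\label{thm:csw}
Let $k\ge2$ and $0<x<1/k$. If $Z_1,\ldots,Z_k$ are independent and identically distributed nonnegative random variables with $\E Z_1\le x$, then
\[
 \Pp(Z_1+\cdots+Z_k\ge1)\le M_k(x).
\]
Equality is possible only if the law of $Z_1$ is $(1-x)\delta_0+x\delta_1$ or $(1-kx)\delta_0+kx\delta_{1/k}$.
\end{theorem}

A \emph{fractional matching} of $H$ is a function $f:H\to[0,1]$ with $\sum_{A\ni v}f(A)\le1$ for every vertex $v$. The following is a version of the Frankl--R\"odl--Pippenger theorem.

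\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $k\ge2$ and $\eta>0$ there is $\alpha>0$ with the following property. If $f$ is a fractional matching of a $k$-graph $H$ and $\sum_{A\supseteq\{u,v\}}f(A)\le\alpha$ for all distinct $u,v$, then $\nu(H)\ge(1-\eta)\sum_Af(A)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
The case $x\ge1/k$ is trivial. If $x=0$, then $|H|\le k\nu(H)n^{k-1}=o(n^k)$ and (a) holds. So let $0<x<1/k$.

Maximize $\sum_Af(A)$ over the fractional matchings of $H$ with all values at most $n^{3/2-k}$. Every pair of vertices then carries weight at most $n^{-1/2}$, so the maximum is at most $(x+o(1))n$ by Theorem~\ref{thm:kahn}. By duality there is $g:[n]\to[0,1]$ such that, writing $g(A)=\sum_{v\in A}g(v)$,
\[
 g([n])+n^{3/2-k}\sum_{A\in H}\max\{0,1-g(A)\}\le(x+o(1))n.
\]
Hence all but $O(n^{k-1/4})$ members of $H$ satisfy $g(A)\ge1-n^{-1/4}$.

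Pass to a subsequence on which the law of $g(v)$, for a uniformly random vertex $v$, converges weakly to a law $\mu$. Its mean is at most $x$. Let $Z_1,\ldots,Z_k$ be independent with law $\mu$. For each $\eta>0$, the Portmanteau theorem gives $\limsup|H|/\binom nk\le\Pp(\sum_iZ_i\ge1-\eta)$. Letting $\eta\to0$ and using Theorem~\ref{thm:csw}, we obtain
\[
 \limsup|H|\Big/\binom nk\le\Pp\Big(\sum_iZ_i\ge1\Big)\le M_k(x).
\]
The same argument applies to every subsequence, so the first assertion follows.

Under the second hypothesis, $\mu$ attains $M_k(x)$ and is one of the two laws in Theorem~\ref{thm:csw}. Put $S:=\{v:g(v)>1/(2k)\}$. For the first law, $|S|=(x+o(1))n$, and every $k$-set with $g(A)>1/2$ meets $S$. For the second law, $|S|=(kx+o(1))n$, and all but $o(n)$ vertices have $g(v)<1/k+1/(4k^2)$. A $k$-set of such vertices that is not inside $S$ has $g(A)\le1-1/(4k)$. In each case all but $o(n^k)$ members of $H$ lie in the family named in (a) or (b). That family has $(M_k(x)+o(1))\binom nk$ members, which proves the lemma.
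\end{proof}

\subsection{Two further tools}

\begin{theorem}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:dh}
Let $k\ge2$ divide $n$. A $k$-graph on $n$ vertices in which every vertex lies in at least $(1-1/k)\binom{n-1}{k-1}$ members has a matching covering all vertices.
\end{theorem}

The second tool is a standard high-degree argument.

\begin{lemma}\label{lem:degree}
Let $\cX$ be a family of nonempty sets of size at most $K$ with $\nu(\cX)\le r$. Suppose that every vertex lies in at most $d_1$ members and every pair lies in at most $d_2$ members. Then $|\cX|\le rd_1+K^2r^2d_2$.
\end{lemma}

\begin{proof}
Call a vertex \emph{popular} if it lies in more than $Krd_2$ members. Such a vertex lies in a member avoiding any $Kr$ other vertices. So $r+1$ popular vertices could be covered greedily by $r+1$ disjoint members, and there are at most $r$ popular vertices. They lie in at most $rd_1$ members in total. Among the other members take a maximal matching. It covers at most $Kr$ vertices, none of them popular, and each of the other members contains one of these vertices.
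\end{proof}

\section{Families with \texorpdfstring{$c=\Omega(s)$}{large remainder}}\label{sec:large}

From now on $m\ge2$ is fixed and $s\to\infty$. We write $\cD:=2^{[n]}\setminus\cF$ and call its members \emph{missing}.

\begin{theorem}\label{thm:large}
Let $\cF$ be a sequence of extremal up-sets with $c=\Omega(s)$. Then, along a subsequence, $\cF$ is isomorphic to $\cP$ or to $\cQ_{m+1}$.
\end{theorem}

\noindent\textbf{Proof outline.}
We first show that $\cF_m$ is an almost extremal $m$-graph with matching number at most $\ell+o(n)$. By Lemma~\ref{lem:stability} it is close to a cover or a clique. We then fit a construction to $\cF$ and bound the matching number of the members of $\cF$ outside it. For uniform families, a local comparison of this kind was made by {\L}uczak and Mieczkowska~\cite{LM}.

\begin{proof}
Since $m\ell=n-(m+1)c$, we may assume that $\ell/n\to x\in[0,1/m)$. Comparing $\cF$ with $\cP$ and $\cQ_{m+1}$ gives
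\begin{equation}\label{eq:large-upper}
 |\cD|\le(1-M_m(x)+o(1))\binom nm.
\end{equation}
In particular, a vertex set containing no member of $\cF_{m+1}$ has size $o(n)$. So a matching of size $j$ in $\cF_m$ extends by $(m+1)$-sets to a matching of size $(n+j)/(m+1)-o(n)$, and therefore $\nu(\cF_m)\le\ell+o(n)$. Lemma~\ref{lem:stability} now shows that the missing $m$-sets alone account for the right-hand side of \eqref{eq:large-upper}. Consequently $|\cF_m|=(M_m(x)+o(1))\binom nm$, and only $o(n^m)$ sets of size $m+1$ are missing.

We claim that every matching $\cM\subseteq\cF$ whose members have size at most $m$ satisfies
\begin{equation}\label{eq:saving}
 \sum_{A\in\cM}(m+1-|A|)\le\ell-1.
\end{equation}
A minimal counterexample has at most $\ell$ members, so it leaves at least $(m+1)c=\Omega(n)$ vertices uncovered. By Theorem~\ref{thm:dh}, all but at most $m$ of these can be covered by a matching in $\cF_{m+1}$. Together we obtain at least $\lfloor(n+\ell)/(m+1)\rfloor=s$ disjoint members, a contradiction.

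\medskip
\noindent\textbf{Choice of the construction.}
Pass to a subsequence on which (a) or (b) of Lemma~\ref{lem:stability} holds for $\cF_m$. Changing $o(n)$ vertices, we find a set $S_0$ such that $\cF_m$ differs in $o(n^m)$ sets from the following $m$-graph $\cG$.
\begin{enumerate}[label=(\alph*)]
\item Here $|S_0|=\ell-1$ and $\cG$ consists of the $m$-sets meeting $S_0$. Put $R:=[n]\setminus S_0$.
\item Here $|S_0|=m\ell-1$ and $\cG=\binom{S_0}m$. Put $R:=S_0$.
\end{enumerate}
In both cases $|R|=\Omega(n)$. Choose $\eps\to0$ such that $\eps^2n\to\infty$ and $|\cF_m\triangle\cG|\le\eps^3n^m$. Call a vertex \emph{typical} if it lies in fewer than $\eps n^{m-1}$ members of $\cF_m\triangle\cG$. At most $m\eps^2n$ vertices are not typical.

Let $S$ be the set of vertices $v$ such that $T\cup\{v\}\in\cF$ for at least $\eps n^{m-1}$ sets $T\in\binom{R\setminus\{v\}}{m-1}$. A typical vertex belongs to $S$ exactly when it belongs to $S_0$. So $|S\triangle S_0|\le m\eps^2n$. Define $r:=|S_0|-|S|$ and
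\[
 \cX:=\cF\setminus\cP(S)\ \text{ in case (a)},\qquad
 \cX:=\cF\setminus\cQ_{m+1}([n]\setminus S)\ \text{ in case (b)}.
\]
All members of $\cX$ have size at most $m$.

\medskip
\noindent\textbf{The matching number of $\cX$.}
We show that $\nu(\cX)\le r$, and in particular that $r\ge0$. It suffices to take a possibly empty matching in $\cX$ of size $j\le m\eps^2n+1$ and to prove $j\le r$. Extend the matching by covering each uncovered non-typical vertex of $S$ with an $m$-set of $\cF$ whose other vertices are typical vertices of $R$. This can be done greedily, because only $O(\eps^2n)$ vertices have to be avoided at any time.

In case (a), cover the remaining vertices of $S$ one at a time in the same way. They are typical, and at least $(m+1)c-o(n)$ typical vertices of $R$ are free at each step, so this is possible. Every added set contains exactly one vertex of $S$, and every $A\in\cX$ has $m+1-|A|\ge1+|A\cap S|$. Hence \eqref{eq:saving} gives $j+|S|\le\ell-1$, that is, $j\le r$.

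In case (b), the added sets lie inside $S$. The uncovered vertices of $S$ are typical and there are $\Omega(n)$ of them. By Theorem~\ref{thm:dh}, all but fewer than $m$ of them can be covered by a matching in $\cF_m$ inside $S$. Every $A\in\cX$ has $|A\cap S|\le m-1$, so we now have at least $\lfloor(|S|+j)/m\rfloor$ disjoint sets. Hence \eqref{eq:saving} gives $|S|+j\le m\ell-1$, and again $j\le r$.

\medskip
\noindent\textbf{Counting.}
Put $N':=\binom{|R|}{m-1}$. The family $\cP(S)$ in case (a), or $\cQ_{m+1}([n]\setminus S)$ in case (b), is smaller than $\cP$, respectively $\cQ_{m+1}$, by at least $(1-o(1))rN'$. As $\cF$ is extremal,
\begin{equation}\label{eq:large-loss}
 |\cX|\ge(1-o(1))rN'.
\end{equation}
On the other hand, a pair lies in $O(n^{m-2})$ members of $\cX$, and a vertex lies in $O(n^{m-2})$ members of size less than $m$. In case (a) the $m$-sets of $\cX$ avoid $S$, so a vertex lies in $O(\eps n^{m-1})$ of them, by the definition of $S$ and the bound on $|S\triangle S_0|$.

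In case (b), a vertex $v$ lies in $o(n^{m-1})$ members of $\cX$ of the form $T\cup\{v\}$ with $T\in\binom R{m-1}$. For $v\notin S$ this follows from the definition of $S$. For $v\in S$ it holds because $T$ must meet $R\setminus S$. So $v$ lies in at most $((mx)^{1-m}-1+o(1))N'$ members of $\cX$. Now $M_m(x)=(mx)^m>0$, so \eqref{eq:branch} gives $x>1/(m+1)$, and
\[
 (mx)^{m-1}\ge(mx)^m\ge1-(1-x)^m\ge1-\Big(\frac m{m+1}\Big)^m\ge\frac59.
\]
Thus in both cases every vertex lies in at most $(4/5+o(1))N'$ members of $\cX$. Since $r=o(n)$, Lemma~\ref{lem:degree} yields $|\cX|\le(4/5+o(1))rN'$. With \eqref{eq:large-loss} this forces $r=0$ and $\cX=\varnothing$. So $\cF$ is contained in a copy of $\cP$ or $\cQ_{m+1}$, and it equals that copy by extremality.
\end{proof}

\section{Families with \texorpdfstring{$c=o(s)$}{small remainder}}\label{sec:small}

The aim of this section is the following counterpart of Theorem~\ref{thm:large}.

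\begin{theorem}\label{thm:small}
Let $\cF$ be a sequence of extremal up-sets with $c=o(s)$. Then, along a subsequence, $\cF$ is isomorphic to $\cQ_t$ for some $1\le t\le m+1$.
\end{theorem}

Put
\[
 N:=\binom n{m-1},\qquad \eps:=\sqrt{\frac{c+1}{n}},\qquad
 q(n):=\min_{1\le t\le m+1}q_t(n,tc+1).
\]
Then $\eps\to0$, and taking $t=m+1$ shows that $q(n)=O((c+1)N)$. A sequence of up-sets $\cF$ is \emph{reduced} if $\nu(\cF)<s$, $|\cD|\le q(n)$, and every vertex that belongs to a member of $\cF_m$ lies in $o(N)$ missing sets.

\begin{lemma}\label{lem:reduced}
Let $\cF$ be a reduced sequence with $c=o(s)$. Then, along a subsequence, $\cF\subseteq\cQ_t(B)$ for some $1\le t\le m+1$ and some $B$ with $|B|=tc+1$.
\end{lemma}

Theorem~\ref{thm:small} is derived from this lemma first, and the lemma is proved in Section~\ref{subsec:reduced}.

\subsection{Proof of Theorem~\ref{thm:small}}

We use a deletion argument in the spirit of the progressive induction of Simonovits~\cite{Simonovits}.

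\begin{proof}
Extremality gives $|\cD|\le q(n)$. As long as some member of $\cF_m$ meets at least $\eps N$ missing sets, delete its vertices and restrict $\cF$ and $\cD$ to the remaining vertex set. Suppose that this stops after $j$ steps with families $\cF'$ and $\cD'$. Then $|\cD'|\le q(n)-j\eps N$, so $j=O(\eps n)=o(n)$. The up-set $\cF'$ has $m(s-j)+c$ vertices and satisfies $\nu(\cF')<s-j$.

Replacing $n$ by $n-mj$ multiplies each term of \eqref{eq:q} by $1-O(j/n)$. Hence
\[
 q(n-mj)\ge q(n)-O(j\eps^2N).
\]
It follows that $|\cD'|\le q(n-mj)$, with strict inequality if $j>0$. Thus $\cF'$ is reduced, and Lemma~\ref{lem:reduced} gives $|\cD'|\ge q(n-mj)$ along a subsequence. Therefore $j=0$. So $\cF$ is contained in a copy of some $\cQ_t$, and it equals that copy by extremality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduced}}\label{subsec:reduced}

For $h\ge2$ and $y\ge0$ define
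\[
 \rho_h(y):=(1+y)^h\Big(1-M_h\Big(\frac y{1+y}\Big)\Big)\ge0.
\]
The following numerical statement will exclude families that interpolate between two consecutive constructions. Its proof is given in Section~\ref{subsec:numerical}.

\begin{lemma}\label{lem:numerical}
Let $k\ge2$ and $y\ge0$. Let $\beta_1,\beta_2,\ldots$ be nonnegative numbers, only finitely many of them nonzero, with $\beta_{w+1}\le\beta_1\beta_w/3$ for all $w\ge1$. If
\begin{equation}\label{eq:numerical}
 y+\sum_{w\ge1}\beta_w\rho_{wk+1}(y)\le\min\Big\{\sum_{w\ge1}\beta_w,\ \frac1k\Big\},
\end{equation}
then either $y=0$, or $y=1/k$ and $k\beta_1\ge5/6$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduced}]
Let $U$ be the union of the members of $\cF_m$. Put $B:=[n]\setminus U$ and $b:=|B|$. Every $m$-set meeting $B$ is missing, so $b=O(c+1)$. A set has \emph{type} $(i,j)$ if it has $i$ vertices in $U$ and $j$ vertices in $B$.

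For a matching $\cM\subseteq\cF$, let $u(\cM)$ be the number of vertices of $B$ that it leaves uncovered, and define
\[
 \cost(\cM):=u(\cM)+\sum_{A\in\cM}(|A|-m).
\]
Exactly $n-m|\cM|-\cost(\cM)$ vertices of $U$ are uncovered. Each of them lies in $o(N)$ missing sets. So if $\cM$ covers $o(n)$ vertices, Theorem~\ref{thm:dh} extends it to a matching of size $\lfloor(n-\cost(\cM))/m\rfloor$. Since $\nu(\cF)<s$, we conclude that
\begin{equation}\label{eq:cost}
 \cost(\cM)\ge c+1\quad\text{for every matching $\cM\subseteq\cF$ covering $o(n)$ vertices.}
\end{equation}
The empty matching gives $b\ge c+1$. In particular $B\ne\varnothing$. As $\cF$ is an up-set, all sets of size less than $m$ are missing.

Define the \emph{surplus} of a set by $\sigma_t(A):=|A\cap B|-t(|A|-m)$. Then $A\notin\cQ_t(B)$ exactly when $\sigma_t(A)\ge1$, and
\begin{equation}\label{eq:surplus}
 t\cost(\cM)=b-\sum_{A\in\cM}\sigma_t(A)+(t-1)u(\cM).
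\end{equation}

For $0\le i\le m$, call $J\subseteq B$ \emph{$i$-rich} if $J\cup T\in\cF$ for at least $\eps\binom{|U|}i$ sets $T\in\binom Ui$. Any $O(c+1)$ vertices meet only an $O(\eps^2)$ proportion of the sets $T$. Hence disjoint nonempty $i$-rich sets can be extended greedily, each by $i$ vertices of $U$, to disjoint members of $\cF$. While doing so we can avoid any $O(c+1)$ prescribed vertices of $U$.

Passing to a subsequence, we may assume that $c$ is constant or that $c\to\infty$.

\medskip
\noindent\textbf{Constant $c$.}
Let $G$ be the graph of $(m-1)$-rich pairs in $B$, and let $a$ be its number of non-edges. Counting missing sets of types $(m-1,0)$, $(m-1,1)$ and $(m-1,2)$ gives
\[
 (1+b+a-o(1))N\le|\cD|\le q_2(n,2c+1)=(2c+2+o(1))N.
\]
So $a\le2c+1-b$. Suppose that a maximum matching of $G$ leaves $p$ vertices uncovered. It extends to a matching in $\cF$ of cost $(b+p)/2$, so $p\ge2c+2-b$ by \eqref{eq:cost}. The uncovered vertices are independent in $G$, whence
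\[
 \binom p2\le a\le2c+1-b\le p-1.
\]
Thus $p\in\{1,2\}$ and equality holds throughout.

If $p=1$, then $b=2c+1$ and $G$ is complete. Suppose that $A\in\cF$ has $\sigma_2(A)\ge1$. Then $|B\setminus A|\le2(c-|A|+m)$. Pairing up all but at most one vertex of $B\setminus A$, we extend $\{A\}$ to a matching of cost at most $c$, against \eqref{eq:cost}. So $\cF\subseteq\cQ_2(B)$.

If $p=2$, then the uncovered pair is the only non-edge of $G$. If the maximum matching had an edge, it could be enlarged. So $b=2$ and $c=1$. A member $A$ with $\sigma_1(A)\ge1$ would have $\cost(\{A\})\le1$, against \eqref{eq:cost}. So $\cF\subseteq\cQ_1(B)$.

\medskip
\noindent\textbf{Estimates for $c\to\infty$.}
From now on $c\to\infty$. Put $\theta_j:=c^j/n^{j-1}$, so that $\theta_1\to\infty$ and $\theta_{j+1}=o(\theta_j)$. We may assume that each $\theta_j$ converges in $[0,\infty]$. Call $t\in\{2,\ldots,m+1\}$ \emph{tame} if $t=m+1$ or $\theta_t=O(1)$.

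Let $t$ be tame and $b'=(t+o(1))c$. Consider a term $(i,j)$ of $q_t(n,b')$, and put $w=i+j-m$ and $\sigma=j-tw\ge1$. If $w<0$, the term is $O(N)$. If $w\ge0$, it has order
\[
 n^ic^j=n^m\,\theta_t^{\,w}\,(c/n)^\sigma.
\]
This is $O(cN)$, and it is $o(cN)$ unless $\sigma=1$. (For $t=m+1$ no term has $w>0$.) With the convention that binomial coefficients with negative lower index vanish, we obtain
\begin{equation}\label{eq:q-asymp}
 q_t(n,b')=\sum_{w\ge0}\binom{tc}{wt+1}\binom n{m-1-w(t-1)}+o(cN)=O(cN).
\end{equation}
Increasing $b'$ by one multiplies the term $(i,j)$ by $1+(j+o(1))/b'$. Hence
\begin{equation}\label{eq:marginal}
 q_t(n,b'+1)-q_t(n,b')=\Delta_t+o(N),\qquad
 \Delta_t:=\sum_{w\ge0}\binom{tc}{wt}\binom n{m-1-w(t-1)}.
\end{equation}
Note that $N\le\Delta_t=O(N)$. The same terms give the degrees in the complement of $\cQ_t(B')$, where $|B'|=b'$. A vertex of $B'$ lies in $\Delta_t+o(N)$ of its members, any other vertex lies in $O(cN/n)=o(N)$, and a pair lies in $O(N/c)$.

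For $1\le j\le m+1$, a \emph{$j$-block} is a set of type $(m+1-j,j)$. Its surplus is $\sigma_t=j-t$. Since $b=\Theta(c)$, there are $\Theta(\theta_{j-1}cN)$ such blocks.

\medskip
\noindent\textbf{Approximate structure.}
Let $k$ be the least tame number, so that $\theta_{k-1}\to\infty$. As $|\cD|=O(cN)$, only an $o(1)$ proportion of the $k$-blocks is missing. So any matching $\cM\subseteq\cF$ covering $O(c)$ vertices can be extended greedily by $k$-blocks until $o(c)$ vertices of $B$ remain. By \eqref{eq:cost} and \eqref{eq:surplus},
\begin{equation}\label{eq:approx}
 \sum_{A\in\cM}\sigma_k(A)\le b-kc+o(c).
\end{equation}
In particular $b\ge kc-o(c)$, and we may assume that $b/(kc)\to1+y$ for some $y\ge0$.

For $w\ge1$ put $i_w:=m-1-w(k-1)$ and
\[
 \beta_w:=\lim\frac1{kcN}\binom{kc}{wk+1}\binom n{i_w}.
\]
If $k=m+1$, all $\beta_w$ vanish. Otherwise, with $(a)_j=a(a-1)\cdots(a-j+1)$,
\begin{equation}\label{eq:beta}
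 \beta_w=\frac{(m-1)_{w(k-1)}}{(wk+1)!}\,\big(k^k\lim\theta_k\big)^w.
\end{equation}
Since $(m-1)_{(w+1)(k-1)}\le(m-1)_{w(k-1)}(m-1)_{k-1}$, we have
\[
 \beta_{w+1}\le\beta_1\beta_w\,\frac{k+1}{\binom{wk+k+1}k}
 \le\beta_1\beta_w\,\frac{k+1}{\binom{2k+1}k}\le\frac{\beta_1\beta_w}3.
\]

Suppose that $i_w\ge0$, and let $H_w$ be the $(wk+1)$-graph of $i_w$-rich subsets of $B$. Sets of type $(i_w,wk+1)$ have $\sigma_k=1$, so \eqref{eq:approx} gives
\[
 \nu(H_w)\le b-kc+o(c)=\Big(\frac y{1+y}+o(1)\Big)b.
\]
Apply Lemma~\ref{lem:stability} to $H_w$. It shows that
\begin{equation}\label{eq:proportion}
 \text{at most an $M_{wk+1}\big(\tfrac y{1+y}\big)+o(1)$ proportion of the sets of type $(i_w,wk+1)$ lies in $\cF$.}
\end{equation}
There are $((1+y)^{wk+1}\beta_w+o(1))kcN$ sets of this type. Adding the missing sets of type $(m-1,1)$, we get
\[
 |\cD|\ge\Big(1+y+\sum_{w\ge1}\beta_w\rho_{wk+1}(y)-o(1)\Big)kcN.
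\]
On the other hand, \eqref{eq:q-asymp} with $t=k$ gives $|\cD|\le(1+\sum_w\beta_w+o(1))kcN$. If $k\le m$, then $\theta_{k+1}\to0$, and \eqref{eq:q-asymp} with $t=k+1$ gives $|\cD|\le(1+1/k+o(1))kcN$. Thus \eqref{eq:numerical} holds; for $k=m+1$ the first upper bound suffices, as all $\beta_w$ vanish.

By Lemma~\ref{lem:numerical}, $y\in\{0,1/k\}$. Set $t:=k$ if $y=0$, and $t:=k+1$ if $y=1/k$. In the second case $\beta_1>0$, so $k\le m$. Hence $t$ is tame and $b=(t+o(1))c$. Write $\Delta:=\Delta_t$ and $\cX:=\cF\setminus\cQ_t(B)$, and let $W$ be the number of $t$-blocks containing a given vertex of $B$. We claim that
\begin{equation}\label{eq:close}
 |\cX|=o(cN)\qquad\text{and}\qquad W\ge2\Delta.
\end{equation}
If $y=0$, then by \eqref{eq:proportion} each type appearing in the main term of \eqref{eq:q-asymp} contributes $o(cN)$ to $\cX$. Also $W=\Theta(\theta_{k-1}N)$, so $W/\Delta\to\infty$. If $y=1/k$, then only the type $(m-1,1)$ matters in \eqref{eq:q-asymp}, and no member of $\cF$ has this type. In this case $\Delta=(1+o(1))N$, while \eqref{eq:beta} gives
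\[
 \frac WN=\frac1N\binom{b-1}k\binom{n-b}{m-k}\longrightarrow
 k\beta_1\Big(1+\frac1k\Big)^{k+1}\ge\frac{5e}6>2.
\]
This proves \eqref{eq:close}.

\medskip
\noindent\textbf{Exact structure.}
Let $\cE:=\cD\cap\cQ_t(B)$. We have $q_t(n,b)+|\cE|-|\cX|=|\cD|\le q_t(n,tc+1)$, so \eqref{eq:marginal} gives
\begin{equation}\label{eq:balance}
 (b-tc-1)(\Delta+o(N))+|\cE|\le|\cX|.
\end{equation}
In particular $|\cE|=o(cN)$. Every missing $t$-block or $(t-1)$-block belongs to $\cE$. Define three subsets of $B$:
\begin{itemize}
\item $v\in Z_0$ if more than a $1/(4t)$ proportion of the $t$-blocks through $v$ is missing;
\item $v\in Z_1$ if more than two thirds of the $t$-blocks through $v$ are missing;
\item $v\in Z_2$ if more than half of the $(t-1)$-blocks through $v$ are missing.
\end{itemize}
Then $Z_1\subseteq Z_0$, and $|Z_0|=O(|\cE|/W)=o(c)$. Two vertices of $B$ lie in $O(W/c)$ common $t$-blocks, so at least $(2/3-o(1))W|Z_1|$ of the $t$-blocks are missing. A vertex of $B$ lies in $\Theta(Wn/c)$ of the $(t-1)$-blocks, and $n/c\to\infty$. Using $W\ge2\Delta$, we obtain
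\begin{equation}\label{eq:E}
 |\cE|\ge\frac54z\Delta,\qquad\text{where }z:=|Z_1|+t|Z_2|.
\end{equation}
Thus $z=o(c)$. Put $r:=b-tc-1+z$, so that $|r|=o(c)$.

We show that $\nu(\cX)\le r$, and in particular that $r\ge0$. Otherwise take a matching of size $\max\{0,r+1\}$ in $\cX$. It covers $o(c)$ vertices. We extend it within $\cF$ in three stages.
\begin{enumerate}[label=(\roman*)]
\item Go through the uncovered vertices of $Z_0\setminus Z_2$. Cover each by a $(t-1)$-block if it lies in $Z_1$, and by a $t$-block otherwise. At least a third of the relevant blocks through the vertex belong to $\cF$, and only an $o(1)$ proportion meets the $o(c)$ vertices already used.
\item Let $B'$ be the uncovered part of $B\setminus Z_2$, so that $|B'|=b-o(c)$. If $|B'|\equiv j\pmod t$ with $1\le j<t$, add a $j$-block that meets $B$ only in $B'$. Such a block exists, because there are $\Omega(Wn)$ available $j$-blocks and $|\cD|=O(cN)$.
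\item Let $B''$ be the uncovered part of $B'$. It is disjoint from $Z_0$, and $t$ divides its size. Each of its vertices lies in at most $(1+o(1))\frac1{4t}\binom{b-1}{t-1}$ sets of size $t$ in $B$ that are not $(m+1-t)$-rich. By Theorem~\ref{thm:dh}, $B''$ has a partition into $(m+1-t)$-rich $t$-sets. Extend these to $t$-blocks.
\end{enumerate}
The resulting matching $\cM$ covers $O(c)$ vertices. It has $u(\cM)\le|Z_2|$, and its total surplus is at least $r+1-|Z_1|-(t-1)$. By \eqref{eq:surplus},
\[
 t\cost(\cM)\le b-(r+1)+|Z_1|+(t-1)+(t-1)|Z_2|\le tc+t-1.
\]
So $\cost(\cM)\le c$, which contradicts \eqref{eq:cost}.

Finally, $\cX$ lies in the complement of $\cQ_t(B)$ and contains no set of type $(m-1,1)$. By the degree estimates following \eqref{eq:marginal}, every vertex lies in at most $\Delta-N+o(N)$ members of $\cX$, and every pair lies in $O(N/c)$. As $r=o(c)$, Lemma~\ref{lem:degree} gives $|\cX|\le r(\Delta-N+o(N))$. Substituting this and \eqref{eq:E} into \eqref{eq:balance}, where $b-tc-1=r-z$, yields
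\[
 rN+\frac14z\Delta\le o\big((r+z)N\big).
\]
Hence $r=z=0$. Therefore $b=tc+1$ and $\cX=\varnothing$, that is, $\cF\subseteq\cQ_t(B)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:numerical}}\label{subsec:numerical}

\begin{proof}
For $0\le y\le1/(h-1)$ we have $\rho_h(y)=\min\{1,\varphi(y)\}$, where $\varphi(y):=(1+y)^h-(hy)^h$. By \eqref{eq:branch}, $\rho_h(y)=1$ for $y\le1/h$. On $[1/h,1/(h-1)]$ the function $\varphi$ is concave, because there $(1+y)^{h-2}\le e<h^2\le h^2(hy)^{h-2}$. Also $\varphi(1/h)\ge1$ and $\varphi(1/(h-1))=0$. Taking $h=k+1$, we get
\begin{equation}\label{eq:chord}
 \rho_{k+1}(y)\ge k(k+1)\Big(\frac1k-y\Big)\qquad\text{for }\frac1{k+1}\le y\le\frac1k.
\end{equation}

If $\beta_1\le1/k$, then $\beta_{w+1}\le\beta_w/6$ for all $w$, and so $\sum_w\beta_w\le6\beta_1/5$. Whether or not $\beta_1\le1/k$, it follows from \eqref{eq:numerical} that $y\le1/k$ and $\beta_1\ge5y/6$. It remains to rule out $0<y<1/k$.

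Suppose that $0<y\le1/(k+1)$. Then $\rho_{k+1}(y)=1$, so \eqref{eq:numerical} gives $\beta_1\le1/k$. Let $j\ge2$ be the least integer with $y>1/(jk+1)$. Since $\rho_{wk+1}(y)=1$ for $w<j$, \eqref{eq:numerical} implies
\[
 y\le\sum_{w\ge j}\beta_w\le\frac{6^{2-j}}{5k}\le\frac1{jk+1},
\]
contrary to the choice of $j$.

Suppose that $1/(k+1)<y<1/k$. By \eqref{eq:chord} and $\beta_1\ge5y/6$,
\[
 \beta_1\rho_{k+1}(y)\ge\frac{5k}6\Big(\frac1k-y\Big)>\frac1k-y,
\]
which contradicts \eqref{eq:numerical}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that an extremal family $\cF$ is an up-set. Adding a superset of a nonempty member does not increase the matching number, so $\cF$ contains all such supersets. Suppose that $\varnothing\in\cF$. Then the nonempty members have matching number less than $s-1$. As $n\ge2s$, some pair $\{u,v\}$ is missing, and hence so is $\{v\}$. Replacing $\varnothing$ by these two sets gives a larger family with matching number less than $s$, which is impossible.

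The families $\cP,\cQ_1,\ldots,\cQ_{m+1}$ have matching number less than $s$, so it suffices to prove the second assertion of the theorem. If it fails for some $m$, there is a sequence of extremal up-sets with $s\to\infty$, none of which is isomorphic to one of these families. We may assume that $c/s$ converges. A positive limit contradicts Theorem~\ref{thm:large}, and the limit $0$ contradicts Theorem~\ref{thm:small}.
\end{proof}

\begingroup
\raggedright
\begin{thebibliography}{99}

\bibitem{AlonEtAl}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov,
Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels,
\emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{CLZ}
M.~Cao, H.~Liu and H.~Zhang,
A near-optimal linear range for the Erd\H{o}s Matching Conjecture,
arXiv:2608.19118, 2026.

\bibitem{CSW}
C.~Chi, S.~Sun and Y.~Wang,
A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables,
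arXiv:2610.16203, 2026.

\bibitem{CW1}
C.~Chi and Y.~Wang,
A solution to Frankl and Kupavskii's conjecture concerning Erd\H{o}s--Kleitman matching problem,
preprint, 2026.

\bibitem{CW2}
C.~Chi and Y.~Wang,
New extremal ranges and constructions of the Erd\H{o}s--Kleitman problem,
preprint, 2026.

\bibitem{CW3}
C.~Chi and Y.~Wang,
Extremal families for the Erd\H{o}s--Kleitman problem: the missing constructions,
preprint, 2026.

\bibitem{DH}
D.~E.~Daykin and R.~H\"aggkvist,
Degrees giving independent edges in a hypergraph,
\emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.

\bibitem{Erdos}
P.~Erd\H{o}s,
A problem on independent $r$-tuples,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{FK17}
P.~Frankl and A.~Kupavskii,
Families with no $s$ pairwise disjoint sets,
\emph{J. London Math. Soc.} 95 (2017), 875--894.

\bibitem{FK19}
P.~Frankl and A.~Kupavskii,
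Families of sets with no matchings of sizes 3 and 4,
\emph{European J. Combin.} 75 (2019), 123--135.

\bibitem{FuEtAl}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou,
Sharp small-deviation inequalities for sums of independent nonnegative random variables,
arXiv:2607.23980, 2026.

\bibitem{HLWY}
J.~Han, H.~Lu, B.~Wang and F.~Yuan,
Perfect matching in $k$-partite $k$-uniform hypergraphs,
arXiv preprint, September 2026.

\bibitem{Kahn}
J.~Kahn,
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,
\emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{Kleitman}
D.~J.~Kleitman,
Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint,
\emph{J. Combin. Theory} 5 (1968), 157--163.

\bibitem{KS1}
A.~Kupavskii and G.~Sokolov,
A complete solution of the Erd\H{o}s--Kleitman matching problem for $n\le3s$,
preprint.

\bibitem{KS2}
A.~Kupavskii and G.~Sokolov,
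Families without $s$-matchings: the other end,
preprint.

\bibitem{LM}
T.~{\L}uczak and K.~Mieczkowska,
On Erd\H{o}s' extremal problem on matchings in hypergraphs,
\emph{J. Combin. Theory Ser. A} 124 (2014), 178--194.

\bibitem{LMS}
T.~{\L}uczak, K.~Mieczkowska and M.~\v{S}ileikis,
On maximal tail probability of sums of nonnegative, independent and identically distributed random variables,
\emph{Statist. Probab. Lett.} 129 (2017), 12--16.

\bibitem{NieWei}
Z.~Nie and J.~Wei,
On Feige's conjecture,
arXiv:2607.24528, 2026.

\bibitem{Quinn}
F.~Quinn,
Ph.D. thesis, Massachusetts Institute of Technology, 1986.

\bibitem{Simonovits}
M.~Simonovits,
A method for solving extremal problems in graph theory, stability problems,
in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\end{thebibliography}
\endgroup

\end{document}
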